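\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{\textsf{Theorem}}
\newtheorem{lemma}{\textsf{Lemma}}
\newtheorem{proposition}{\textsf{Proposition}}
\newenvironment{proof}[1][\textsf{Proof. }]{\textbf{#1}}{$\square$}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Vol}{\mathrm{Vol}\,}

\begin{document}

\title{\large \textsf{\textbf{A short proof of the volume formula\\ for a prism truncated hyperbolic tetrahedron}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the formula of A.~Kolpakov and J.~Murakami for the volume of a doubly truncated hyperbolic tetrahedron whose truncating planes meet. An elimination between two bilinear equations replaces the computer algebra, a Euclidean homothety provides the deformation to a point, and the Bloch--Wigner function takes care of the branching.

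\medskip
{\textsf{\textbf{Key words}}: truncated tetrahedron, Schl\"afli formula, Bloch--Wigner function.}
\end{abstract}

\parindent=0pt
\parskip=3pt

\section{Introduction}

Let $\mathbb{E}^{1,3}$ be the space $\mathbb{R}^4$ with the form $\langle x,y\rangle=-x_0y_0+x_1y_1+x_2y_2+x_3y_3$. The hyperbolic space $\mathbb{H}^3$ is the sheet $\langle x,x\rangle=-1$, $x_0>0$. Central projection to the hyperplane $x_0=1$ identifies it with the unit ball $\mathbb{B}^3\subset\mathbb{R}^3$, its \textit{projective model}. If a vertex $v$ of a tetrahedron lies outside the closed ball, one \textit{truncates} it along the polar plane $v^{\perp}$, which is orthogonal to the three faces through $v$.

Suppose that two vertices $v_1,v_2$ are truncated, that their polar planes meet, and that the other two vertices $v_3,v_4$ lie in $\mathbb{H}^3$. What remains is a \textit{prism truncated tetrahedron} $T$. This is a compact convex polyhedron, combinatorially a quadrilateral prism, with bases $F_3,F_4$ and lateral faces $F_1,F_2,\Pi_1,\Pi_2$ in cyclic order, such that
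\begin{equation}\label{eqRight}
\Pi_1\perp F_2,F_3,F_4\qquad\mbox{and}\qquad \Pi_2\perp F_1,F_3,F_4.
\end{equation}
We take this description as the definition. Ideal vertices $v_3,v_4$ are treated at the end of Section~3.

The volume of a truncated orthoscheme was found by R.~Kellerhals \cite{Kellerhals}. Formulas for an ordinary tetrahedron are given in \cite{ChoKim,DM,MY}, with a scissors congruence proof in \cite{DL}. A.~Ushijima \cite{Ushijima} extended the formula of \cite{MY} to truncations by disjoint planes. The prism truncated case is the main theorem of A.~Kolpakov and J.~Murakami \cite{KM}, who later derived a shorter form of it by the same method \cite[Section~7]{KM2}. G.~Belletti and T.~Yang \cite{BY1} related deep truncations to quantum $6j$-symbols. A different formula that allows such truncations is due to F.~Bonahon and J.~Sohn; we know it only from its mention in \cite[Section~5]{BY2}.

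In this paper we give a new proof of the theorem of \cite{KM}. As in \cite{Kellerhals,Ushijima,KM}, we compare the differential of the formula with the Schl\"afli formula. The difficulty lies in an identity that expresses the edge lengths through the roots of a quadratic equation. It is stated in \cite[Section~5]{Ushijima} as the outcome of a substitution, and is verified in \cite{KM} by computer, with an auxiliary polynomial of some eighty terms. D.~Rudenko \cite{Rudenko} obtains related identities from rational elliptic surfaces. We derive the identity by hand, together with the discriminant of the quadratic, from two bilinear equations. We also observe that a homothety of $\mathbb{B}^3$ shrinks $T$ to a point and preserves (\ref{eqRight}), so that nothing needs to be known about the space of all prisms. No earlier volume formula is used.

We keep the notation of \cite{KM}. The edge $\Pi_1\cap\Pi_2$ is the \textit{altitude} of $T$. It is the common perpendicular of the bases, and has length $\ell$ and dihedral angle $\mu$. Each index $k=\overline{1,6}$ stands for a pair of faces, and also for the complementary pair of indices $ij$:
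\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$k$&1&2&3&4&5&6\\
\hline
faces&$F_1F_2$&$F_1F_3$&$F_2F_3$&$F_3F_4$&$F_2F_4$&$F_1F_4$\\
$ij$&34&24&14&12&13&23\\
\hline
\end{tabular}
\end{center}
For $k\neq4$ the two faces meet in an edge of length $\ell_k$ and dihedral angle $\theta_k$. Whenever $k$ and $ij$ occur in one formula, they are matched by this table.

\section{Preliminaries}

We use two classical facts.

\begin{proposition}[Schl\"afli formula, \cite{Milnor}]\label{propSchlaefli}
In a smooth family of compact convex polyhedra in $\mathbb{H}^3$ of a fixed combinatorial type, $\mathrm{d}\mathrm{Vol}=-\frac12\sum_e\ell_e\,\mathrm{d}\theta_e$, where $\ell_e$ and $\theta_e$ are the length and the dihedral angle of the edge $e$.
\end{proposition}

\begin{proposition}[Bloch--Wigner function, \cite{Zagier}]\label{propBW}
Take any branch of the dilogarithm $\Li$, and let $\log(1-x)$ mean $-x\,\Li'(x)$. The function
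\[
\mathscr{D}(x)=\Im\,\Li(x)+\log|x|\;\Im\log(1-x)
\]
does not depend on the branch and extends continuously to $\mathbb{C}$. Away from $0$ and $1$ it is smooth, with
$\mathrm{d}\mathscr{D}=\log|x|\,\mathrm{d}\arg(1-x)-\log|1-x|\,\mathrm{d}\arg x$.
\end{proposition}

Let $n_j\in\mathbb{E}^{1,3}$ be the outward unit normal of $F_j$. Let $v_1,v_2$ be the outward unit normals of $\Pi_1,\Pi_2$, and let $v_3=F_1\cap F_2\cap F_4$ and $v_4=F_1\cap F_2\cap F_3$, as points of $\mathbb{H}^3$.

We place the vertex $F_3\cap\Pi_1\cap\Pi_2$ at the centre of $\mathbb{B}^3$. The face $F_j$ lies in a plane $x\cdot\nu_j=d_j$, where $\nu_j\in\mathbb{R}^3$ is its Euclidean outward unit normal. If $p_1,p_2$ are the Euclidean outward unit normals of $\Pi_1,\Pi_2$, then
\begin{equation}\label{eqNormals}
n_j=\frac{(d_j,\nu_j)}{\sqrt{1-d_j^2}},\qquad v_1=(0,p_1),\qquad v_2=(0,p_2).
\end{equation}
Hence the conditions (\ref{eqRight}) mean the same in the hyperbolic and in the Euclidean sense.

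Put $a_k=e^{i\theta_k}$ for $k\ne4$, and $a_4=e^{\ell}$. Write
\[
[x]=x+x^{-1},\qquad s_k=\tfrac12(a_k-a_k^{-1}),\qquad P=a_1a_2a_3a_4a_5a_6.
\]
The Gram matrix of $n_1,\dots,n_4$ is
\begin{equation}\label{eqGram}
G=\frac12\begin{pmatrix}
2&-[a_1]&-[a_2]&-[a_6]\\
-[a_1]&2&-[a_3]&-[a_5]\\
-[a_2]&-[a_3]&2&-[a_4]\\
-[a_6]&-[a_5]&-[a_4]&2
\end{pmatrix}.
\end{equation}
Let $c_{ij}$ be its cofactors. The remaining formulas of this section hold for all non-zero complex $a_k$. From $[x][y]=[xy]+[x/y]$ we get
\begin{equation}\label{eqFactor}
[t]^2+[x]^2+[y]^2+[t][x][y]-4=\big([t]+[xy]\big)\big([t]+[x/y]\big).
\end{equation}
For $(t,x,y)=(a_3,a_4,a_5)$, $(a_2,a_4,a_6)$, $(a_1,a_5,a_6)$, $(a_1,a_2,a_3)$, the left-hand side equals $-4c_{11}$, $-4c_{22}$, $-4c_{33}$, $-4c_{44}$, respectively. One more $3\times3$ determinant gives
\begin{equation}\label{eqC34}
8c_{34}=(4-[a_1]^2)[a_4]+2\big([a_2][a_6]+[a_3][a_5]\big)+[a_1]\big([a_2][a_5]+[a_3][a_6]\big).
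\end{equation}
Finally, Jacobi's identity for the minors of the adjugate matrix \cite[\S2.5]{Prasolov} reads
\begin{equation}\label{eqJacobi}
c_{ij}^2-c_{ii}c_{jj}=s_k^2\det G.
\end{equation}

\section{Volume formula}

Let $m$ run over the following eight monomials, each with a sign $\varepsilon_m$:
\[
\begin{array}{lllll}
\varepsilon_m=+1:\quad&1,&a_1a_2a_4a_5,&a_1a_3a_4a_6,&a_2a_3a_5a_6;\\
\varepsilon_m=-1:&-a_1a_2a_3,&-a_1a_5a_6,&-a_2a_4a_6,&-a_3a_4a_5.
\end{array}
\]
Set $\mathscr{U}=\sum_m\varepsilon_m\Li(mz)$. Each row has product $P^2$, so
\begin{equation}\label{eqQ}
\prod_{\varepsilon_m=-1}(1-mz)-\prod_{\varepsilon_m=+1}(1-mz)=z\,Q(z),\qquad Q(z)=q_0+q_1z+q_2z^2.
\end{equation}
The coefficients are those of \cite{KM}, namely
\[
q_0=\sum_m\varepsilon_m m,\qquad q_1=-4P(s_1s_4+s_2s_5+s_3s_6),\qquad q_2=P^2\sum_m\frac{\varepsilon_m}{m}.
\]
Let $z_\pm=\big(-q_1\pm\sqrt{q_1^2-4q_0q_2}\,\big)/(2q_2)$ be the roots of $Q$, and write $f\big|^{z_-}_{z_+}$ for $f(z_-)-f(z_+)$. Define two functions of $a_1,\dots,a_6$ by
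\begin{align*}
\mathscr{V}&=\frac i4\left(\mathscr{U}-z\frac{\partial\mathscr{U}}{\partial z}\log z\right)\bigg|^{z_-}_{z_+},\\
\mathscr{W}&=\sum_{k=1}^6\left(a_k\frac{\partial\mathscr{V}}{\partial a_k}-\frac i4\log e^{-4i\,a_k\frac{\partial\mathscr{V}}{\partial a_k}}\right)\log a_k.
\end{align*}
We shall see that $\det G<0$ and $q_1^2-4q_0q_2=16P^2\det G$. Two branches have to be specified:
\begin{itemize}
\item[(a)] $\sqrt{q_1^2-4q_0q_2}=4P\delta$, where $\delta=-i\sqrt{|\det G|}$;
\item[(b)] in the summand $k=4$ of $\mathscr{W}$, the logarithm of the exponential has imaginary part in $[0,2\pi)$.
\end{itemize}
All the other logarithms and dilogarithms may be taken on arbitrary branches.

\begin{theorem}[{\cite[Theorem~1]{KM}}]\label{thmVolume}
Every prism truncated tetrahedron $T$ satisfies
\[
\Vol T=\Re\left(-\mathscr{V}+\mathscr{W}-\frac{\mu\ell}{2}\right).
\]
Moreover, $\mu\equiv-2\,\Re\big(a_4\frac{\partial\mathscr{V}}{\partial a_4}\big)\pmod\pi$.
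\end{theorem}

\textbf{Note.} Conventions (a) and (b) put no restriction on $T$. They spell out the choices made in \cite[Section~3.2]{KM}, in the expression for $e^{2\ell_1}$ and in the equality $\partial\mathscr{V}/\partial\ell=-\mu/2$. The other square root would interchange $z_-$ and $z_+$. The logarithm in (b) is the principal one when $\mu\le\pi/2$. For obtuse $\mu$, the proof shows that the principal value would give $\Vol T-\pi\ell/2$.

\bigskip
\textbf{3.1 Preceding lemmas.} The first lemma is the usual reading of lengths and angles from cofactors, cf. \cite{Ushijima,KM}.

\begin{lemma}\label{lemmaGeometry}
For a prism truncated tetrahedron, $\det G<0$, no $c_{ii}$ vanishes, and
\[
\rho_k:=\frac{c_{ij}-s_k\delta}{c_{ij}+s_k\delta}=
\begin{cases}
e^{-2\ell_1},&k=1,\\
-e^{-2\ell_k},&k=2,3,5,6,\\
e^{2i\mu},&k=4.
\end{cases}
\]
\end{lemma}
\begin{proof}
We have $\langle v_i,n_j\rangle=0$ for $i\ne j$, and we claim that $\langle v_i,n_i\rangle<0$. This is clear for $i=3,4$. For $i=1$, let $x\in\mathbb{B}^3$ be the vertex $F_1\cap F_3\cap\Pi_2$. The vectors $x,\nu_3,p_2$ form an orthogonal basis of $\mathbb{R}^3$. Since $\nu_1\perp p_2$ and $p_1\perp\nu_3$, we get $p_1\cdot\nu_1=(p_1\cdot x)(x\cdot\nu_1)/|x|^2$. This is negative, because $p_1\cdot x<0$ and $x\cdot\nu_1=d_1>0$. The case $i=2$ is symmetric.

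Thus the $n_j$ form a basis of $\mathbb{E}^{1,3}$, so $\det G<0$. The $v_i$ are negative multiples of the vectors of the dual basis, whose Gram matrix is $(c_{ij}/\det G)$. Therefore $c_{11},c_{22}<0<c_{33},c_{44}$, and $c_{ij}/\sqrt{|c_{ii}c_{jj}|}=-\langle v_i,v_j\rangle$. For $k=2,3,5,6$ the $k$-th edge is the perpendicular from $v_j$ to $\Pi_i$. It follows that
\[
\frac{(c_{ij},\,s_k\delta)}{\sqrt{|c_{ii}c_{jj}|}}=
\begin{cases}
(\cosh\ell_1,\ \sinh\ell_1),&k=1,\\
(\sinh\ell_k,\ \cosh\ell_k),&k=2,3,5,6,\\
(\cos\mu,\ -i\sin\mu),&k=4.
\end{cases}
\]
Here the second entry is obtained from the first by (\ref{eqJacobi}), since $s_k\delta>0$ for $k\neq4$ and $is_4\delta>0$. The values of $\rho_k$ follow.
\end{proof}

\medskip
The second lemma is the main step. It rests on the classical fact that the two quadratics obtained by elimination from a pair of bilinear equations have the same discriminant, which is Cayley's hyperdeterminant \cite[Chapter~14]{GKZ}. Put
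\[
y_k(z)=\prod_{m\ni a_k}(1-mz)^{-\varepsilon_m},
\]
where the product is over the four monomials that contain $a_k$.

\begin{lemma}\label{lemmaAlgebra}
For all non-zero complex $a_1,\dots,a_6$ we have $q_1^2-4q_0q_2=16P^2\det G$. If no $c_{ii}$ vanishes and $\zeta\ne0$ is a root of $Q$, then $m\zeta\ne1$ for all $m$, and
\begin{equation}\label{eqKey}
\kappa_k\,y_k(\zeta)=c_{ij}+s_k\frac{Q'(\zeta)}{4P},\qquad k=\overline{1,6},
\end{equation}
where $\kappa_k\neq0$ does not depend on the choice of the root.
\end{lemma}
\begin{proof}
View the $a_k$ as labels on the edges of the complete graph with vertices $F_1,\dots,F_4$. The monomials other than $1$ correspond to its triangles and its $4$-cycles. So renumbering the $F_j$ preserves $P$ and $Q$, and it is enough to prove (\ref{eqKey}) for $k=1$.

If $m\zeta=1$ for some $m$, then both products in (\ref{eqQ}) vanish at $\zeta$, so two monomials from different rows are equal. By symmetry let one of them be $-a_1a_2a_3$. Then $a_1a_2a_3=-1$, or $a_3=-a_4a_5$, or $a_2=-a_4a_6$, or $a_1=-a_5a_6$. In each case some $c_{ii}$ vanishes by (\ref{eqFactor}), contrary to the assumption.

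Choose $r$ with $r^2=a_2a_3a_5a_6$, and put
\[
w=rz,\quad A=[a_2a_3/r],\quad B=[a_2a_5/r],\quad C=[a_2a_6/r],\quad D=[r].
\]
Group the eight factors $1-mz$ in pairs:
\begin{align*}
\phi&=(1+a_1a_2a_3z)(1+a_1a_5a_6z)=1+a_1Aw+a_1^2w^2,\\
\psi&=(1-a_1a_2a_4a_5z)(1-a_1a_3a_4a_6z)=1-a_1a_4Bw+a_1^2a_4^2w^2,\\
\tilde\phi&=(1+a_2a_4a_6z)(1+a_3a_4a_5z)=1+a_4Cw+a_4^2w^2,\\
\tilde\psi&=(1-z)(1-a_2a_3a_5a_6z)=1-Dw+w^2.
\end{align*}
Then $y_1=\phi/\psi$ and $zQ=\phi\tilde\phi-\psi\tilde\psi$. Take a new variable $u$, and set $X=A+Bu$, $Y=D+Cu$, $L=1-u/a_4$, $M=1-a_4u$. The polynomials
\begin{align*}
H_1&=\phi-u\psi/a_4=L+a_1Xw+a_1^2Mw^2,\\
H_2&=\tilde\psi-u\tilde\phi/a_4=L-Yw+Mw^2
\end{align*}
vanish at the point $(w_0,u_0)=(r\zeta,\,a_4y_1(\zeta))$. Hence so do
\begin{align*}
E_1&=(H_1-H_2)/(a_1w)=X+Y/a_1+2s_1Mw,\\
E_2&=(H_1-a_1^2H_2)/a_1=-2s_1L+(X+a_1Y)w,
\end{align*}
which have degree at most one in each of $u$ and $w$. Eliminating $u$ gives back $Q$:
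\begin{equation}\label{eqElimU}
E_1\,\partial_uE_2-E_2\,\partial_uE_1=-\frac{2s_1}{a_1w}\big(H_1\,\partial_uH_2-H_2\,\partial_uH_1\big)=\frac{2s_1r}{P}\,Q(z).
\end{equation}
Eliminating $w$ gives a polynomial $R(u)=\alpha u^2+\beta u+\gamma$:
\begin{equation}\label{eqElimW}
E_1\,\partial_wE_2-E_2\,\partial_wE_1=X^2+Y^2+[a_1]XY+([a_1]^2-4)LM=:R(u).
\end{equation}
Differentiate (\ref{eqElimU}) in $w$ and (\ref{eqElimW}) in $u$ at $(w_0,u_0)$. As $E_1=E_2=0$ there, the left-hand sides give the Jacobian of $(E_1,E_2)$ with opposite signs. Thus
\begin{equation}\label{eqDerivatives}
R(u_0)=0,\qquad 2\alpha u_0+\beta=-2s_1Q'(\zeta)/P.
\end{equation}
Since $LM=1-[a_4]u+u^2$, the coefficients of $R$ are, by (\ref{eqFactor}),
\begin{align*}
\alpha&=[a_1]^2+B^2+C^2+[a_1]BC-4=\big([a_1]+[a_2/a_3]\big)\big([a_1]+[a_5/a_6]\big),\\
\gamma&=[a_1]^2+A^2+D^2+[a_1]AD-4=\big([a_1]+[a_2a_3]\big)\big([a_1]+[a_5a_6]\big),\\
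\beta&=(4-[a_1]^2)[a_4]+2(AB+CD)+[a_1](AC+BD).
\end{align*}
The four factors in $\alpha\gamma$ are those of $-4c_{33}$ and $-4c_{44}$, so $\alpha\gamma=16c_{33}c_{44}\neq0$. Next,
\[
AB+CD=[a_2/a_6]+[a_3/a_5]+[a_2a_6]+[a_3a_5]=[a_2][a_6]+[a_3][a_5],
\]
and exchanging $a_5$ with $a_6$ gives $AC+BD=[a_2][a_5]+[a_3][a_6]$. So $\beta=8c_{34}$ by (\ref{eqC34}), and (\ref{eqDerivatives}) becomes (\ref{eqKey}) with $\kappa_1=-\alpha a_4/4$.

At a root of a quadratic, the square of the derivative is the discriminant. So (\ref{eqDerivatives}) and (\ref{eqJacobi}) give
\[
4s_1^2(q_1^2-4q_0q_2)/P^2=\beta^2-4\alpha\gamma=64(c_{34}^2-c_{33}c_{44})=64s_1^2\det G.
\]
This proves the first assertion for generic $a_k$, and hence for all.
\end{proof}

\bigskip
\textbf{3.2 Proof of Theorem~\ref{thmVolume}.} Following a standard practice for dilogarithmic volume formulas (cf. \cite{NZ,Zagier}), we pass through the single-valued expression
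\[
\mathscr{S}=\frac14\sum_m\varepsilon_m\big(\mathscr{D}(mz_-)-\mathscr{D}(mz_+)\big).
\]
We prove three statements:
\begin{itemize}
\item[(i)] $z_\pm$ are finite and distinct, $mz_\pm\notin\{0,1\}$, and $y_k(z_-)/y_k(z_+)=\rho_k$;
\item[(ii)] $\Vol T=\mathscr{S}$;
\item[(iii)] $\Re(-\mathscr{V}+\mathscr{W})=\mathscr{S}+\mu\ell/2$.
\end{itemize}

(i) The number $\delta$ is purely imaginary, while
\[
\Re(q_1/P)=4(\sin\theta_2\sin\theta_5+\sin\theta_3\sin\theta_6)>0.
\]
Hence, by Lemma~\ref{lemmaAlgebra},
\begin{equation}\label{eqNonzero}
4q_0q_2=(q_1-4P\delta)(q_1+4P\delta)\ne0.
\end{equation}
So the roots are finite and non-zero, and they are distinct because $\delta\ne0$. By (a) we have $Q'(z_\pm)=\pm4P\delta$. The rest of (i) now follows from Lemmas~\ref{lemmaGeometry} and~\ref{lemmaAlgebra}.

\medskip
(ii) For $0<t\le1$, let $T_t$ be the image of $T$ under the homothety $x\mapsto tx$ of $\mathbb{B}^3$. In (\ref{eqNormals}) this only replaces $d_j$ by $td_j$. So the $T_t$ form a smooth family of prism truncated tetrahedra, and (i) holds for each of them.

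Let $z$ be either of the roots $z_\pm(t)$, and differentiate $\sum_m\varepsilon_m\mathscr{D}(mz)$ by Proposition~\ref{propBW}. Split $\log|mz|$ and $\mathrm{d}\arg(mz)$ into the contributions of $z$ and of the $a_k$. Those of $z$ cancel, because $\prod_m(1-mz)^{\varepsilon_m}=1$ by (\ref{eqQ}). What is left is
\[
\mathrm{d}\sum_m\varepsilon_m\mathscr{D}(mz)=\sum_{k=1}^6\big(\log|y_k(z)|\,\mathrm{d}\arg a_k-\log|a_k|\,\mathrm{d}\arg y_k(z)\big).
\]
By (i) and Lemma~\ref{lemmaGeometry},
\[
\mathrm{d}\mathscr{S}=\frac14\sum_{k\ne4}\log|\rho_k|\,\mathrm{d}\theta_k-\frac\ell4\,\mathrm{d}\arg\rho_4
=-\frac12\sum_{k\ne4}\ell_k\,\mathrm{d}\theta_k-\frac\ell2\,\mathrm{d}\mu.
\]
The other six dihedral angles stay right, so $\mathscr{S}-\Vol T_t$ is constant by Proposition~\ref{propSchlaefli}.

Let $t\to0$. Then $\Vol T_t\to0$ and $\ell\to0$. The matrix $G$ tends to the Gram matrix of the four vectors $\nu_j\in\mathbb{R}^3$, so $\delta\to0$. The $\theta_k$ tend to Euclidean dihedral angles of $T$, which lie in $(0,\pi)$, so (\ref{eqNonzero}) holds in the limit too. Thus $z_-$ and $z_+$ have a common finite limit, and $\mathscr{S}\to0$ by the continuity of $\mathscr{D}$. The constant is therefore zero.

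\medskip
(iii) By (i), the roots $z_\pm$ are holomorphic functions of $(a_1,\dots,a_6)$ near the given point of $\mathbb{C}^6$. Take the logarithms $\log(1-mz)$ as in Proposition~\ref{propBW}. At either root,
\[
z\frac{\partial\mathscr{U}}{\partial z}=-\sum_m\varepsilon_m\log(1-mz)
\]
lies in $2\pi i\mathbb{Z}$, and so is locally constant in the $a_k$. Hence the terms with $\partial z_\pm/\partial a_k$ cancel when we differentiate $\mathscr{V}$, and
\[
a_k\frac{\partial\mathscr{V}}{\partial a_k}=\frac i4\Lambda_k,\qquad\mbox{where}\quad
\Lambda_k=-\sum_{m\ni a_k}\varepsilon_m\log(1-mz)\Big|^{z_-}_{z_+}.
\]
By (i) we have $e^{\Lambda_k}=\rho_k$. For $k=4$ this is the stated congruence for $\mu$.

Now $\mathscr{W}=\sum_k\frac i4(\Lambda_k-\log\rho_k)\log a_k$, and the coefficient of each $\log a_k$ is real. Only $\log a_4$ has a non-zero real part, and $\log\rho_4=2i\mu$ by (b). Thus
\[
\Re\,\mathscr{W}=\frac{\mu\ell}2-\frac\ell4\,\Im\Lambda_4.
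\]
On the other hand, $\log|m|$ equals $\ell$ if $m$ contains $a_4$, and $0$ otherwise. As $z\,\partial\mathscr{U}/\partial z$ is purely imaginary at $z_\pm$, the definition of $\mathscr{D}$ gives
\[
-\Re\,\mathscr{V}=\frac14\sum_m\varepsilon_m\Big(\mathscr{D}(mz)-\log|m|\;\Im\log(1-mz)\Big)\Big|^{z_-}_{z_+}
=\mathscr{S}+\frac\ell4\,\Im\Lambda_4.
\]
The sum of the last two equalities is (iii). Together with (ii), it proves the theorem.~$\square$

\medskip
\textbf{Note.} Suppose that $v_3$ or $v_4$ is ideal. Then some of the $\Lambda_k$ are infinite, and the formula has to be read by continuity. It remains true in this sense. Indeed, the prisms $T_t$ with $t<1$ are compact, and their volumes increase to $\Vol T$. The expression $\mathscr{S}$ is continuous at $t=1$, since (\ref{eqNonzero}) still holds there. So again $\Vol T=\mathscr{S}$.

\section{Numeric computations}

The following example illustrates convention (a); it is not part of the proof. Take the Lambert cube with $\theta_1=\theta_3=\theta_6=\pi/2$ and $\theta_2=\theta_5=\mu=\pi/4$, for which $\ell\approx0.5306$. Then
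\[
\delta\approx-1.029\,i,\qquad z_-\approx0.902+0.051\,i,\qquad z_+\approx0.251+0.601\,i.
\]
The sum $\sum_m\varepsilon_m\mathscr{D}(mz)$ is about $-1.935$ at $z_-$ and $-4.088$ at $z_+$. Hence $\mathscr{S}\approx0.538$, in agreement with the value $0.5382759$ in \cite[Table~1]{KM}.

\begin{thebibliography}{99}
\small

\bibitem{BY1} G.~Belletti, T.~Yang, \textit{Discrete Fourier transforms, quantum $6j$-symbols and deeply truncated tetrahedra}, arXiv:2009.03684.

\bibitem{BY2} G.~Belletti, T.~Yang, \textit{Asymptotics of quantum $6j$-symbols and generalized hyperbolic tetrahedra}, arXiv:2308.13864.

\bibitem{ChoKim} Y.~Cho, H.~Kim, \textit{On the volume formula for hyperbolic tetrahedra}, Discrete Comput. Geom. \textbf{22} (1999), 347--366.

\bibitem{DM} D.~A.~Derevnin, A.~D.~Mednykh, \textit{A formula for the volume of a hyperbolic tetrahedron}, Russian Math. Surveys \textbf{60} (2005), 346--348.

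\bibitem{DL} P.~Doyle, G.~Leibon, \textit{23040 symmetries of hyperbolic tetrahedra}, arXiv:math/0309187.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, \textit{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{Kellerhals} R.~Kellerhals, \textit{On the volume of hyperbolic polyhedra}, Math. Ann. \textbf{285} (1989), 541--569.

\bibitem{KM} A.~Kolpakov, J.~Murakami, \textit{Volume of a doubly truncated hyperbolic tetrahedron}, Aequationes Math. \textbf{85} (2013), 449--463. Our references are to the text of arXiv:1203.1061; we have not consulted the journal erratum.

\bibitem{KM2} A.~Kolpakov, J.~Murakami, \textit{The dual Jacobian of a generalised hyperbolic tetrahedron, and volumes of prisms}, arXiv:1409.3355.

\bibitem{Milnor} J.~Milnor, \textit{The Schl\"afli differential equality}, in: Collected papers, Vol.~1, Publish or Perish, 1994.

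\bibitem{MY} J.~Murakami, M.~Yano, \textit{On the volume of a hyperbolic and spherical tetrahedron}, Comm. Anal. Geom. \textbf{13} (2005), 379--400.

\bibitem{NZ} W.~D.~Neumann, D.~Zagier, \textit{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{Prasolov} V.~V.~Prasolov, \textit{Problems and theorems in linear algebra}, Amer. Math. Soc., 1994.

\bibitem{Rudenko} D.~Rudenko, \textit{Rational elliptic surfaces and the trigonometry of tetrahedra}, arXiv:1908.01141.

\bibitem{Ushijima} A.~Ushijima, \textit{A volume formula for generalised hyperbolic tetrahedra}, in: Non-Euclidean geometries, Springer, 2006, 249--265; arXiv:math/0309216.

\bibitem{Zagier} D.~Zagier, \textit{The dilogarithm function}, in: Frontiers in number theory, physics, and geometry II, Springer, 2007, 3--65.

\end{thebibliography}

\end{document}
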